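\documentclass[preprint,12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}
\begin{frontmatter}

\title{Decycling cubic graphs by counting flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A decycling set of a graph is a set of vertices that meets every
cycle. Strengthening a theorem of Payan and Sakarovitch, Nedela,
Seifrtov\'a, and \v{S}koviera proved that every cyclically
$4$-edge-connected cubic graph has a decycling set which spans at
most one edge and whose complement induces a tree. Their argument
rests on a refined form of the Payan--Sakarovitch theorem and on
Wormald's recursive construction of these graphs. In this paper we
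give a short direct proof which needs neither result and makes no
use of maximum genus. It consists in counting, in two ways, the
pairs of flows over a finite field that are proportional at every
vertex, and it assumes only textbook linear algebra. The proof also
shows that, when the order is divisible by $4$, the edge spanned by
the decycling set can be prescribed arbitrarily.
\end{abstract}

\end{frontmatter}

\section{Introduction}

How many vertices must be deleted from a cubic graph to turn it
into a forest? A set of vertices whose deletion has this effect is
called a \emph{decycling set}, or a \emph{feedback vertex set}.
Counting edges shows that in a cubic graph of order $n$ such a set
has at least $\lceil(n+2)/4\rceil$ elements. In 1975, Payan and
Sakarovitch \cite{PS} showed that the bound is attained whenever
the graph is cyclically $4$-edge-connected.

A decycling set $J$ of this size has a very restricted structure.
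For $n\equiv2\pmod4$ it is independent, and its complement $A$
induces a tree. For $n\equiv0\pmod4$ there are two alternatives:
$J$ may be independent, with $A$ inducing two disjoint trees, or
$J$ may be \emph{near-independent}, that is, span exactly one edge,
with $A$ inducing a single tree. As in \cite{NSS}, a partition
$\{A,J\}$ of the vertex set will be called a \emph{coherent
decycling partition} if $A$ induces a tree and $J$ spans at most
one edge. Having a single tree matters in applications, notably in
the work of Glover and Maru\v{s}i\v{c} \cite{GM} on long cycles in
cubic Cayley graphs. Nedela, Seifrtov\'a, and \v{S}koviera proved
that a single tree can always be achieved.

\begin{theorem}\label{thm:main}
{\rm (Nedela, Seifrtov\'a, and \v{S}koviera
\cite[Theorem~1.4]{NSS})}
If $G$ is a cyclically $4$-edge-connected cubic graph of order $n$,
then $G$ has a coherent decycling partition $\{A,J\}$. The set $J$
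is independent for $n\equiv2\pmod4$ and near-independent for
$n\equiv0\pmod4$.
\end{theorem}

The proof in \cite{NSS} is a deduction from two substantial
results. One is a stronger version of the theorem of Payan and
Sakarovitch, in which a vertex of the decycling set is prescribed.
The other is a theorem of Wormald, by which all cyclically
$4$-edge-connected cubic graphs of order at least $4$ can be
generated from $K_4$ and the cube by edge extensions; see
\cite[Theorems~5.1 and~5.2]{NSS}. Decycling sets can also be
approached through the theory of maximum genus, as explained in
\cite[Sections~3 and~4]{NSS}. The difficulty then lies in the
theorems of Xuong \cite{Xuong}, Payan and Xuong \cite{PX}, and
Nebesk\'y \cite{Nebesky}.

Our aim is to prove Theorem~\ref{thm:main} from first principles.
At no additional cost we obtain the following sharper statement,
whose first case is the prescribed-vertex theorem of \cite{PS} for
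$n\equiv2\pmod4$.

\begin{theorem}\label{thm:prescribed}
Let $G$ be a cyclically $4$-edge-connected cubic graph of order
$n$. Let $D$ consist of any one vertex if $n\equiv2\pmod4$, and of
any two adjacent vertices if $n\equiv0\pmod4$. Then $G$ has a
coherent decycling partition $\{A,J\}$ with $D\subseteq J$.
\end{theorem}

The idea is easy to describe. The graph $G-D$ has an even Betti
number $2k$, and it suffices to decycle it with $k$ vertices.
Consider the pairs of flows on $G-D$, over a field with $q$
elements, that are proportional at every vertex. If no $k$ vertices
meet all cycles, linear algebra produces at least $q^{2k+2}$ such
pairs. On the other hand, cyclic $4$-edge-connectivity allows only
$O(q^{2k+1})$ of them. For large $q$ this is a contradiction. The
argument involves no induction, no exchange of vertices or edges,
and no reduction that has to preserve cyclic connectivity.

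The ingredients have well-known origins. Ueno et al. \cite{UKG}
treated the decycling of subcubic graphs as a matroid parity
problem, and Furst et al. \cite{FGM} did the same for maximum
genus. Encoding linear matroid parity by a combination of
skew-symmetric matrices of rank two is due to Lov\'asz
\cite{Lovasz}, and the first paragraph of the proof of
Lemma~\ref{lm:matrices} is essentially his argument. The second
paragraph is the standard observation that the analytic rank of a
tensor, introduced by Gowers and Wolf \cite{GW}, can be computed
along any of its directions; see also \cite{KMZ}. What appears to
be new is the combination of these two ideas with a count of flows
according to their supports. No result of these papers is assumed
below.

The paper has the following structure.
Section~\ref{sec:prelim} fixes notation and records a few
elementary facts. The counting argument occupies
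Section~\ref{sec:flows}, and in Section~\ref{sec:c4c} we derive
Theorems~\ref{thm:main} and~\ref{thm:prescribed} from it.
Section~\ref{sec:3sums}, which is not needed for the main theorem,
recovers its extension to $3$-connected graphs given in \cite{NSS}.
We end with two remarks.

\section{Preliminaries}\label{sec:prelim}

\noindent All graphs are finite, and may have loops and parallel
edges. We write $c(H)$ for the number of components of a graph $H$
and $\beta(H)=|E(H)|-|V(H)|+c(H)$ for its \emph{Betti number}. For
a set $X$ of vertices of a graph $G$, let $e(X)$ be the number of
edges with both ends in $X$, and let $\delta_G(X)$ be the set of
edges with exactly one end in $X$.

A connected graph is \emph{cyclically $4$-edge-connected} if the
deletion of at most three edges never leaves two components that
both contain a cycle. A cubic graph $G$ with this property is
$3$-edge-connected. Indeed, an edge cut with a cycle on each side
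has at least four edges, and if a nonempty set $X$ induces a
forest, then $|\delta_G(X)|=3|X|-2e(X)\ge|X|+2\ge3$. In particular,
$G$ has no loops, and it has no parallel edges unless its order
is~$2$.

The following standard count allows us to recognise a coherent
partition by the size of its decycling set.

\begin{lemma}\label{lm:size}
Let $\{A,J\}$ be a partition of the vertex set of a cubic graph $G$
of order $n$. The following statements are equivalent.
\begin{itemize}
\item[{\rm(i)}] $\{A,J\}$ is a coherent decycling partition.
\item[{\rm(ii)}] $J$ is a decycling set with
    $|J|\le\lceil(n+2)/4\rceil$, and if $n\equiv0\pmod4$, then $J$
    spans at least one edge.
\end{itemize}
If they hold, then $J$ is independent exactly when
$n\equiv2\pmod4$.
\end{lemma}

\begin{proof}
Under either assumption $G-J$ is a nonempty forest. Its number of
edges equals both $n-|J|-c(G-J)$ and $3n/2-3|J|+e(J)$, so
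\begin{equation}\label{eq:count}
c(G-J)+e(J)=2|J|-n/2.
\end{equation}
If (i) holds, then $4|J|=n+2+2e(J)$ with $e(J)\in\{0,1\}$, which
gives (ii) and the last assertion. If (ii) holds, then the
right-hand side of \eqref{eq:count} is at most $1$ for
$n\equiv2\pmod4$, while for $n\equiv0\pmod4$ it is at most $2$ and
$e(J)\ge1$. In both cases $c(G-J)=1$ and $e(J)\le1$.
\end{proof}

Throughout, $q$ is an odd prime and $\F$ is the field with $q$
elements. Given a graph $H$ with a fixed orientation, a \emph{flow}
on $H$ is a mapping $x\colon E(H)\to\F$ such that at every vertex
the incoming values and the outgoing values have the same sum. The
flows form a vector space of dimension $\beta(H)$. Every cycle
carries a nonzero flow which vanishes on all other edges.

We need two textbook facts about a skew-symmetric $2k\times2k$
matrix $M$ over a field of odd characteristic
\cite[Chapter~XV, \S\S8--9]{Lang}. First, the rank of $M$ is even.
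Second, $\det M=(\Pf M)^2$, where the \emph{Pfaffian} $\Pf M$ is a
homogeneous polynomial of degree $k$ in the entries of~$M$.

\section{Decycling sets and pairs of flows}\label{sec:flows}

\noindent In this section we give a sufficient condition for a
subcubic graph with Betti number $2k$ to be decycled by $k$
vertices. We start with the linear algebra.

\begin{lemma}\label{lm:matrices}
Let $M_1,\dots,M_s$ be skew-symmetric $2k\times2k$ matrices over
$\F$, where $k\ge1$. Assume that any $k$ or fewer of them have a
common nonzero null vector. Then at least $q^{2k+2}$ pairs
$(x,y)\in\F^{2k}\times\F^{2k}$ satisfy $y^{\top}M_ix=0$ for
all~$i$.
\end{lemma}

\begin{proof}
Set $M(t)=t_1M_1+\dots+t_sM_s$. We claim that $\Pf M(t)$ is the
zero polynomial in $t_1,\dots,t_s$. If not, take one of its
monomials and let $I$ be the set of indices of the variables
occurring in it, so that $|I|\le k$. This monomial survives when
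the other variables are set to zero. Hence $\sum_{i\in I}t_iM_i$
has a nonzero determinant, although the matrices $M_i$ with
$i\in I$ have a common nonzero null vector. This contradiction
proves the claim. Thus $M(t)$ is singular for every $t\in\F^s$.
Since its rank is even, its null space contains at least $q^2$
vectors.

For $x\in\F^{2k}$ let $L_x$ be the $2k\times s$ matrix with columns
$M_1x,\dots,M_sx$, and let $r(x)$ be its rank. As $M(t)x=L_xt$,
counting the pairs $(t,x)$ with $M(t)x=0$ in two ways gives
\[
\sum_x q^{\,s-r(x)}\ge q^{\,s+2}.
\]
The pairs $(x,y)$ in the statement are those with $y^{\top}L_x=0$.
Their number is therefore $\sum_x q^{\,2k-r(x)}\ge q^{\,2k+2}$.
\end{proof}

We now apply the lemma to the space of flows.

\begin{proposition}\label{prop:criterion}
Let $H$ be a loopless subcubic graph with $\beta(H)=2k$. Assume
that
\begin{equation}\label{eq:support}
\beta(S)+c(S)\le 2k+1
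\end{equation}
for every subgraph $S\subseteq H$ in which all vertices have
valency $2$ or $3$. Then $H$ has a decycling set with at most $k$
vertices.
\end{proposition}

\begin{proof}
Suppose that it does not; in particular, $k\ge1$. Put $m=|E(H)|$,
choose a prime $q>2^{m+2k+1}$, and orient $H$ arbitrarily. At each
$3$-valent vertex $v$ of $H$ select two incident edges $e_v$ and
$f_v$, and for flows $x$ and $y$ on $H$ define
\[
\omega_v(x,y)=x(e_v)y(f_v)-x(f_v)y(e_v).
\]
Let $N$ be the number of pairs of flows $(x,y)$ such that
$\omega_v(x,y)=0$ at every $3$-valent vertex $v$. We estimate $N$
from both sides.

\medskip\noindent
\textit{The lower bound.} Identify the space of flows with
$\F^{2k}$ by choosing a basis. Then $\omega_v(x,y)=y^{\top}M_vx$
for a skew-symmetric matrix $M_v$. By our supposition, for each set
$I$ of at most $k$ vertices of valency $3$ there is a cycle
avoiding $I$. A nonzero flow $x$ carried by this cycle vanishes on
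$e_v$ and $f_v$ for all $v\in I$, and so $M_vx=0$ for all $v\in I$.
Lemma~\ref{lm:matrices} yields $N\ge q^{2k+2}$.

\medskip\noindent
\textit{The upper bound.} Regard a pair counted by $N$ as a single
flow with values $\varphi(e)=(x(e),y(e))$ in the plane $\F^2$. At
each vertex $v$, the values of $\varphi$ on the incident edges lie
on a common line through the origin. If $v$ has valency at most
$2$, this follows from the flow condition alone. If $v$ has valency
$3$, then $\omega_v(x,y)=0$ says that $\varphi(e_v)$ and
$\varphi(f_v)$ are linearly dependent, and the third value is
$\pm\varphi(e_v)\pm\varphi(f_v)$.

Let $S$ be the subgraph formed by the edges with $\varphi(e)\ne0$
and their ends. By the flow condition, each vertex of $S$ has
valency $2$ or $3$ in $S$. The values on adjacent edges of $S$ span
the same line, so all the values on a component of $S$ lie on just
one of the $q+1$ lines through the origin. Once these lines are
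chosen, and each is identified with $\F$, the mapping $\varphi$
becomes an ordinary flow on $S$. By \eqref{eq:support}, a given
subgraph $S$ thus arises from at most
\[
(q+1)^{c(S)}q^{\beta(S)}\le(2q)^{2k+1}
\]
pairs. There are at most $2^m$ possibilities for $S$, the empty
subgraph included. Hence $N\le2^{m+2k+1}q^{2k+1}<q^{2k+2}$,
contrary to the lower bound.
\end{proof}

\section{Cyclically $4$-edge-connected cubic graphs}\label{sec:c4c}

\noindent It remains to observe that cyclic $4$-edge-connectivity
supplies inequality~\eqref{eq:support}.

\begin{proof}[Proof of Theorems~\ref{thm:main}
and~\ref{thm:prescribed}]
Let $D$ be as in Theorem~\ref{thm:prescribed}, write $n=4k+2|D|$,
and set $H=G-D$. Each component of $H$ sends at least three edges
to $D$, whereas $|\delta_G(D)|\le4$. Therefore $H$ is connected. It
has $4k+1$ vertices and $6k$ edges if $|D|=1$, and $4k+2$ vertices
and $6k+1$ edges if $|D|=2$. In either case $\beta(H)=2k$ and
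$|V(H)|\le4k+2$.

Let $S\subseteq H$ be a subgraph with all valencies $2$ or $3$, and
put $c=c(S)$. If $c\le1$, then \eqref{eq:support} holds because
$\beta(S)\le\beta(H)$. Assume that $c\ge2$. Every component of $S$
contains a cycle, so for each component $C$ the cut
$\delta_G(V(C))$ separates two cycles and has at least four edges.
Since $G$ is cubic, these edges leave $C$ at distinct vertices, all
of them $2$-valent in $S$. The number $n_3$ of $3$-valent vertices
of $S$ is therefore at most $4k+2-4c$. As
$|E(S)|-|V(S)|=n_3/2$, we get
\[
\beta(S)+c=n_3/2+2c\le2k+1.
\]

By Proposition~\ref{prop:criterion}, $H$ has a decycling set $J'$
with $|J'|\le k$. Then $J=J'\cup D$ is a decycling set of $G$ with
at most $k+|D|=\lceil(n+2)/4\rceil$ vertices, and it spans an edge
if $n\equiv0\pmod4$. Both theorems now follow from
Lemma~\ref{lm:size}.
\end{proof}

\section{Extension to $3$-connected cubic graphs}\label{sec:3sums}

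\noindent In \cite{NSS}, Theorem~\ref{thm:main} is extended to a
class of graphs with cycle-separating $3$-edge-cuts. For
completeness we show how to obtain this extension from
Theorem~\ref{thm:prescribed}. The gluing used here is that of
\cite{NSS}, with its verification shortened by Lemma~\ref{lm:size}.

Let $H$ and $K$ be disjoint loopless cubic graphs. Take a vertex
$u$ of $H$ with incident edges $uu_1$, $uu_2$, $uu_3$, and a vertex
$v$ of $K$ with incident edges $vv_1$, $vv_2$, $vv_3$. The
\emph{$3$-sum} $H*K$ arises by deleting $u$ and $v$ and adding the
three edges $u_iv_i$. The canonical decomposition of \cite{NSS}
expresses a $3$-connected cubic graph as a repeated $3$-sum of
cyclically $4$-edge-connected factors. Note that a factor has an
odd Betti number precisely when its order is divisible by~$4$.

\begin{theorem}\label{thm:3sums}
{\rm (Nedela, Seifrtov\'a, and \v{S}koviera
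\cite[Theorem~6.2]{NSS})}
Let $G$ be obtained by repeated $3$-sums from cyclically
$4$-edge-connected cubic graphs, at most one of which has order
divisible by~$4$. Then $G$ has a coherent decycling partition
$\{A,J\}$.
\end{theorem}

\begin{proof}
We use induction on the number of factors, and show in addition
that one vertex of $J$ can be prescribed if all the factors have
order $2\pmod4$. For a single factor this is
Theorem~\ref{thm:prescribed}.

Otherwise $G=H*K$, where the notation is chosen so that all factors
of $K$ have order $2\pmod4$ and the prescribed vertex, if any, lies
in $H-u$. The order of $K$ is then of the form $4l+2$, and
$|V(G)|=|V(H)|+4l$. By induction, $H$ has a coherent decycling
partition $\{A_H,J_H\}$ with the prescribed vertex in $J_H$.
Likewise, $K$ has a coherent decycling partition $\{A_K,J_K\}$ with
any chosen vertex in $J_K$; here $J_K$ is independent and
$|J_K|\le l+1$. By Lemma~\ref{lm:size}, it is enough to find a
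decycling set $J\supseteq J_H-\{u\}$ of $G$ which has at most
$|J_H|+l$ vertices and spans an edge whenever $J_H$ does.

\medskip\noindent
Case 1. $u\in A_H$. Choose $J_K$ containing $v$, and set
$J=J_H\cup(J_K-\{v\})$. Contracting the tree induced by $A_K$ to a
single vertex $u$ turns $G-J$ into a subgraph of the tree $H-J_H$.
Hence $G-J$ is acyclic, and $J$ is as required.

\medskip\noindent
Case 2. $u\in J_H$. If $u$ has a neighbour in $J_H$, we may assume
that it is $u_1$. Choose $J_K$ containing $v_1$, so that
$v\in A_K$, and set $J=(J_H-\{u\})\cup J_K$. Contracting the tree
induced by $A_H$ to a single vertex $v$ turns $G-J$ into a subgraph
of the tree $K-J_K$, so $G-J$ is acyclic. An edge spanned by $J_H$
is either retained in $G$, or it equals $uu_1$ and is replaced with
$u_1v_1$. Again, $J$ is as required.
\end{proof}

\section{Concluding remarks}

\begin{remark}
{\rm Theorem~\ref{thm:prescribed} can also be reached by verifying
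Nebesk\'y's condition \cite{Nebesky} for $G-D$ and then invoking
Xuong's theorem \cite{Xuong}. The verification resembles the count
of $2$-valent vertices in Section~\ref{sec:c4c}. That route,
however, depends on the difficult direction of a min-max theorem,
and it is exactly this dependence that Section~\ref{sec:flows}
removes.}
\end{remark}

\begin{remark}
{\rm Unlike Nebesk\'y's condition, inequality \eqref{eq:support} is
only sufficient. For example, join two copies of $K_{2,3}$ by an
edge between $2$-valent vertices. The resulting graph has Betti
number $4$ and is decycled by two vertices, yet the union $S$ of
the two copies has $\beta(S)+c(S)=6$. Our argument does not decide
the conjecture of \cite{NSS} that all $3$-connected
upper-embeddable cubic graphs have coherent decycling partitions.}
\end{remark}

\end{document}
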